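# Angular momentum of a trapped Bose-Einstein condensate in a synthetic magnetic field: the correction to the Feynman rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Feynman rule, a condensate with many vortices carries the angular momentum of a rigid body. We determine rigorously how far every Gross-Pitaevskii ground state in a two-dimensional harmonic trap falls short of this value. The deficit per atom is asymptotically a universal function of $\Omega/\sqrt g$, where $\Omega$ is the Larmor frequency and $g$ the contact interaction. The law holds uniformly from well above the first critical frequency to the lowest Landau level. At fixed $\Omega$ and large $g$ it fixes the angular momentum per atom, which is of order $\hbar\sqrt g$, with an error that tends to zero.

## I. Introduction

A superfluid rotates by admitting quantized vortices. Feynman's rule [1] gives their density as $\Omega/\pi$ in oscillator units, so that the averaged flow is a rigid rotation. In atomic condensates the vortices can be produced by a rotating trap [2] or by a synthetic magnetic field [3].

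Zhao and Gu [4] compared the two methods numerically. They found the synthetic field less efficient, and inferred that the ratio of the two vortex numbers tends to 1 as the repulsion grows. They also reported $\ell_z\approx N_V/2$, where $\ell_z$ is the angular momentum per atom and $N_V$ the vortex number.

Corrections to rigid rotation have been predicted by coarse-graining. Neglecting density gradients, Baym and Pethick [5] obtained an excess of about $\hbar/2$ per atom. Sheehy and Radzihovsky [6] found that the gradients make the fluid lag, which gives a logarithmic deficit [2]. Baym *et al.* [7] treated slow and fast rotation in one framework, but did not compute the intermediate regime.

Rigorous work at strong coupling gives the leading vortex energy and the leading vortex density [8–10]. In the lowest Landau level limit the density profile is known [11,12]. There, at fixed coupling, Di Fratta and Slastikov have proved crystallization and found the first correction to the vortex density in the bulk [13]. Away from that limit, the energy estimates control the deviation of $\ell_z$ from the rigid value only to order $\sqrt{N_V}$, up to logarithms. To our knowledge, even its sign has not been proved at fixed $\Omega$ and large $g$.

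Here we determine this deviation, including the regime of overlapping cores. Section II sets up the model. Section III states the results, discusses them and gives the proofs. Section IV is a summary.

## II. The model

We use the two-dimensional model of Ref. [4], with $\hbar$, the atomic mass and the trap frequency equal to 1. Let $r=|x|$, $x^\perp=(-x_2,x_1)$ and $D=\nabla-i\Omega x^\perp$. For $\Omega,g>0$ the energy per atom is

$$E[\psi]=\int\Big(\tfrac12|D\psi|^2+\tfrac12r^2|\psi|^2+\tfrac g2|\psi|^4\Big),\qquad\|\psi\|_2=1.$$

A ground state is any minimizer, and $E$ denotes the minimum. Ground states exist, are smooth and decay exponentially. They need not be unique.

In a trap rotating at frequency $\Omega<1$, the potential is $\frac12(1-\Omega^2)r^2$ instead. Rescaling lengths by $(1-\Omega^2)^{1/4}$ turns that problem into ours with

$$\Omega\ \to\ \Omega/\sqrt{1-\Omega^2},\tag{1}$$

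and leaves $g$ and $\ell_z$ unchanged. All results below therefore cover both methods.

The rigid-body angular momentum is $\Omega\langle r^2\rangle$. We study the deficit

$$M=\Omega\langle r^2\rangle-\ell_z .$$

Stationarity under the dilations $\lambda\psi(\lambda x)$ gives the exact relations

$$\langle r^2\rangle=E-\Omega M,\qquad \ell_z=\Omega E-(1+\Omega^2)M.\tag{2}$$

The answer involves the uniform gas. For $a,c>0$ put

$$e_{a,c}(u)=\tfrac a2|Du|^2+\tfrac c2(1-|u|^2)^2 .$$

On growing squares $Q$,

$$\Gamma(a,c):=\lim\frac1{|Q|}\min_{u\in H^1(Q)}\int_Qe_{a,c}(u)=c\,f(\Omega a/c),$$

where $f-\frac12$ is the bulk Ginzburg-Landau energy. We use two known facts.

- The limit exists. The function $f$ is continuous, concave and nondecreasing, with $f(0)=0$, $f<\frac12$ on $[0,1)$ and $f=\frac12$ on $[1,\infty)$ [14].
- As $b\to0$, $f(b)\sim\frac b2\ln\frac1b$ [15].

Let $b\in(0,1)$ be the unique solution of $\Omega^2/g=b^2/[\pi(1-2f(b))]$, and define

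$$M_*=\frac{3\int_0^1s^2f(b/s)\,ds-f(b)}{b\,[\frac12-f(b)]},\qquad\mu_*=\frac\Omega b,\qquad E_*=\tfrac23\mu_*+\tfrac13\Omega M_* .\tag{3}$$

Thus $M_*$ depends only on $\Omega/\sqrt g$.

These are local-density values. Indeed, set

$$\mathcal G(\mu,\Omega)=2\pi\int_0^\mu m^2f(\Omega/m)\,dm,\qquad\Pi(\mu)=\tfrac\pi3\mu^3-\mathcal G(\mu,\Omega).$$

Homogeneity gives

$$\Omega\,\partial_\Omega\mathcal G=3\mathcal G-2\pi\mu^3f(\Omega/\mu),\tag{4}$$

and therefore

$$\Pi'(\mu_*)=g,\qquad gE_*=\mu_*g-\Pi(\mu_*),\qquad g\Omega M_*=\Omega\,\partial_\Omega\mathcal G(\mu_*,\Omega)=\mu_*g-3\Pi(\mu_*).\tag{5}$$

## III. Results and discussions

### A. Dependence on the rotating frequency

Define

$$\Lambda=\ln\Big(2+\frac{\sqrt g}\Omega\Big),\qquad\varepsilon=\frac\Lambda{\Omega\sqrt g}.$$

At large $g$ the first vortex enters when $\varepsilon$ is of order one [16]. Small $\varepsilon$ means that the field is well above this threshold.

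**Theorem.** *(a) For each $T\ge1$ there are $C,\varepsilon_0>0$ such that, if $\Omega\le T\sqrt g$ and $\varepsilon\le\varepsilon_0$, every ground state satisfies*

$$|M-M_*|\le C\Lambda\,\varepsilon^{1/10}|\ln\varepsilon|,\qquad|E-E_*|\le C\,\Omega\Lambda\,\varepsilon^{1/5}.$$

*(b) For all $g,\Omega>0$, every ground state satisfies*

$$|M-1|\le\frac{\sqrt{g/\pi}}\Omega+\frac1{2\Omega^2}.$$

*(c) One has $1\le M_*\le1/b$. Moreover $M_*\sim\frac12\ln(\sqrt g/\Omega)$ as $\Omega/\sqrt g\to0$.*

Part (a) is the main result and is proved in Secs. III C–E. The other two parts are short.

*Proof of (b).* The kinetic energy is at least $\Omega$, so $0\le\langle r^2\rangle\le2(E-\Omega)$. By (2), $\Omega|M-1|\le E-\Omega$.

Let $\varphi_k\propto(x_1+ix_2)^ke^{-\Omega r^2/2}$ be normalized, so that $\sum_k|\varphi_k|^2=\Omega/\pi$. Use the trial state $n^{-1/2}\sum_{k<n}e^{i\alpha_k}\varphi_k$ and average over the phases. This gives

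$$E-\Omega\le\frac{n+1}{4\Omega}+\frac{g\Omega}{\pi n}.$$

Take $n=\lceil2\Omega\sqrt{g/\pi}\,\rceil$. ∎

*Proof of (c).* We have $\Pi'(m)/2\pi=\frac12m^2-\Gamma(m,m^2)$. After optimizing the amplitude of $\Psi=\sqrt m\,u$, this is the large-$Q$ limit of

$$\sup_\Psi\frac{\big(m\|\Psi\|_2^2-\frac12\|D\Psi\|_2^2\big)_+^2}{2|Q|\,\|\Psi\|_4^4}.$$

So $\sqrt{\Pi'}$ is convex, and it vanishes for $m\le\Omega$. Hence $0\le3\Pi(\mu_*)\le g(\mu_*-\Omega)$, and (5) gives $1\le M_*\le1/b$.

As $b\to0$, the ratio $f(b/s)/f(b)$ tends to $1/s$ and is bounded by it. Dominated convergence in (3) gives $M_*\sim f(b)/b$, and $b\sim\Omega\sqrt{\pi/g}$. ∎

**Corollary 1.** *Uniformly over all $g$, $\Omega$ and all ground states,*

$$M/M_*\to1\ \text{ as }\varepsilon\to0,\qquad M-M_*\to0\ \text{ as }\varepsilon\Lambda^{11}\to0 .$$

*Proof.* By (c), $M_*\ge\Lambda/C$, so (a) settles the range $\Omega\le T\sqrt g$. For $\Omega\ge T\sqrt g$, (b) gives $|M-1|\le1/T+\varepsilon$, while $M_*\to1$ uniformly as $T\to\infty$. Let $\varepsilon\to0$ and then $T\to\infty$. ∎

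For small $\varepsilon$ the condensate therefore always lags behind the rigid body, asymptotically by at least $\hbar$ per atom. Since $dE/d\Omega=M$ almost everywhere, the energy increases strictly with the field in this range. The two limits of $M_*$ agree with the coarse-grained predictions [2,6,7].

### B. Dependence on the contact interaction

**Corollary 2.** *Let $\Omega$ stay in a compact subset of $(0,\infty)$. As $g\to\infty$, every ground state satisfies*

$$\ell_z=\tfrac23\Omega(\mu_*-\Omega M_*)-M_*+O(g^{-1/21}).\tag{6}$$

*In particular,*

$$\ell_z=\tfrac23\Omega\sqrt{g/\pi}-\tfrac14\ln g+o(\ln g),\qquad\langle r^2\rangle=\tfrac23\sqrt{g/\pi}+o(\ln g).\tag{7}$$

*Proof.* Insert part (a) in (2). For (7), use $M_*\sim\frac14\ln g$ and

$$\mu_*=\sqrt{g/\pi}\,[1-2f(b)]^{-1/2}=\sqrt{g/\pi}+\tfrac\Omega4\ln g+o(\ln g).\qquad∎$$

The main term of (6) is continuous in $\Omega$. The steps of the angular momentum curve at vortex transitions thus have height $O(g^{-1/21})$ in this range.

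Feynman's rule assigns $N_F=2\Omega\sqrt{g/\pi}$ vortices to the Thomas-Fermi disc, so (7) reads

$$\ell_z=\tfrac13N_F-\tfrac12\ln N_F+o(\ln N_F).$$

The leading coefficient is the familiar Thomas-Fermi value $\frac13$. It replaces the $\frac12$ seen for small arrays in Ref. [4].

By (1), a trap rotating at $\Omega<1$ gives $\ell_z^{\rm rot}/\ell_z\to(1-\Omega^2)^{-1/2}$. This limit is $1.40$ at the frequency $\Omega=0.7$ used in Ref. [4]. Strong repulsion increases the angular momentum in both methods, but it does not make them equally efficient.

### C. Proof of (a): the energy

Formally, $M_*$ is the derivative of $E_*$ in $\Omega$. Differentiating the energy estimate by concavity, however, leaves an error of order $(\sqrt g\,\Omega\Lambda\varepsilon^{1/5})^{1/2}$, which is much larger than $M_*$. We therefore estimate the energy first, and then treat the currents in the bulk and at the edge separately.

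Constants $C$ depend only on $T$, and $\varepsilon$ is small. Put

$$\delta=\varepsilon^{1/10},\qquad R=g^{1/4},\qquad W=g\Omega\Lambda .$$

For $\mu\in[\mu_*/2,2\mu_*]$ let $m=\mu-r^2/2$, with positive and negative parts $m_\pm$. Let $B_k=\{m>k\delta\mu\}$. The definitions give

$$\mu\asymp R^2,\quad\Omega\Lambda\le C\mu,\quad\delta\ge\mu^{-1/5}/C,\quad\ln\mu\le C\Lambda|\ln\delta|,\quad R^2\Lambda^2=\delta^{10}W.\tag{8}$$

In particular, $\mu$ is large and $\mu\ln\mu\le C\delta^9W$. We fix a grid of squares of side $L=\delta^2R$.

The first lemma joins local minimizers without emptying the density along the seams. The averaging idea is due to Hardt, Kinderlehrer and Lin [17].

**Lemma 1.** *There is a function $v$ with $|v|\le1$ such that, whenever $c/a\le CR^2$, the following hold.*

*(i) $\int_Se_{a,c}(v)\le Ca\Omega\Lambda|S|$ on every square $S$ of side at least $\delta^4R$. Hence $\Gamma(a,c)\le Ca\Omega\Lambda$.*

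*(ii) On a grid square $Q$, the minimum of $\int_Qe_{a,c}$ equals $|Q|[\Gamma(a,c)+O(\delta^2a\Omega\Lambda)]$. The same holds under the constraints $|u|\le1$ and $u=v$ on $\partial Q$.*

*Proof.* We may take $a=1$. Let $\eta=e^{-\Lambda/2}$, so that $c\eta^2\le C\Omega$.

Let $\Theta$ be the lowest Landau level theta function with one simple zero in each square cell of area $\pi/\Omega$, normalized by $\max|\Theta|=1$. The functions $|\Theta|$ and $|D\Theta|$ are periodic. Moreover $|D\Theta|\le C\sqrt\Omega$, and $C|\Theta|\ge\sqrt\Omega\,{\rm dist}(x,\text{zeros})$. So $v=\Theta/\max(|\Theta|,\eta)$ has mean energy density at most $C\Omega\Lambda$. The period is smaller than $\delta^4R$, which proves (i).

Let $u$ be an unconstrained minimizer on $Q$, with energy $n$. Then $|u|\le1$. By magnetic translations, $n$ does not depend on the position of $Q$. Cutting a large square into grid squares gives $n\le\Gamma L^2$.

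Set $h=\delta^4R$, $l=\delta^6R/\Lambda$ and $d(x)={\rm dist}(x,\partial Q)$. For $t\in[0,h]$ and $\alpha\in[0,2\pi]$ define

$$\chi=\min\{1,(d-t)_+/l\},\qquad z=\chi e^{i\alpha}u+(1-\chi)v,$$

$$\varrho=\chi|u|+(1-\chi)|v|,\qquad\tilde u=\frac{\varrho z}{\max(|z|,\eta\varrho)},$$

with $\tilde u=0$ where $\varrho=0$. Then $\tilde u\in H^1(Q)$ and $|\tilde u|\le1$. It equals $v$ for $d\le t$ and $e^{i\alpha}u$ for $d\ge t+l$. In the layer between,

$$e_{1,c}(\tilde u)\le C\,\frac{e_{1,c}(u)+e_{1,c}(v)+l^{-2}}{\max(|z|/\varrho,\eta)^2}+c\,\mathbf 1_{|z|<\eta\varrho}.\tag{9}$$

Fix $x$. We claim that $\{(\chi,\alpha):|z|<s\varrho\}$ has measure at most $Cs^2$. We may assume $uv\ne0$ and $s\le\frac12$. With $q=\chi|u|/\varrho$ and a suitable $\alpha_0$,

$$|z|^2/\varrho^2=(2q-1)^2+4q(1-q)\cos^2\tfrac{\alpha-\alpha_0}2 .$$

So $q$ lies within $s/2$ of $\frac12$, and $\alpha$ lies in a set of length $Cs$. For such $q$ we have $d\chi/dq=\chi(1-\chi)/[q(1-q)]\le\frac43$, which proves the claim.

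Now average (9) over uniform $t$ and $\alpha$. At each $x$, the variable $\chi$ has probability density at most $l/h$ on $(0,1)$. By the claim, the mean energy of the layer is at most

$$\frac{Cl\Lambda}h\int_{d<2h}\big[e_{1,c}(u)+e_{1,c}(v)+l^{-2}+\Omega\big]\le C\delta^2\Omega\Lambda L^2,$$

because $l\Lambda/h=\delta^2$ and $hL/l^2=\Omega\Lambda L^2$. By (i), the energy of $v$ in $\{d<h\}$ obeys the same bound.

So some $\tilde u$ has energy at most $n+C\delta^2\Omega\Lambda L^2$. These functions match across the grid. Tiling a large square with them gives $\Gamma L^2\le n+C\delta^2\Omega\Lambda L^2$, and (ii) follows. ∎

For $|\tau|\le\delta/4$ introduce the weights

$$a_\tau=m+\tau r^2,\qquad c_\tau=m^2+2\tau m(r^2-m),$$

and write $e_\tau=e_{a_\tau,c_\tau}$. This density is affine in $\tau$.

**Lemma 2.** *For every $u\in H^1(B_2)$,*

$$\int_{B_2}e_\tau(u)\ge\mathcal G\Big(\mu,\frac\Omega{1-2\tau}\Big)-C(\delta^2+\tau^2|\ln\delta|)W.$$

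*Proof.* On $B_2$ we have $a_\tau\asymp m$ and $c_\tau\asymp m^2$. The function $\Gamma$ is monotone in both arguments and homogeneous of degree one. So a relative change $\theta$ of the weights changes it by at most $C\theta m\Omega\Lambda$.

On each grid square inside $B_2$, replace the weights by their minima and apply Lemma 1. Here $\theta\le CRL/m$, so the errors add up to $C\delta^2W$. The remaining part of $B_2$ has area $O(\delta\mu)$, and $m\le3\delta\mu$ there. Hence

$$\int_{B_2}e_\tau(u)\ge\int_{B_2}\Gamma(a_\tau,c_\tau)-C\delta^2W.$$

Next, $c_\tau=(1-2\tau)a_\tau^2+O(\tau^2\mu^2)$. Dropping the remainder costs

$$C\tau^2\mu^2\Omega\Lambda\int_{B_2}m^{-1}\le C\tau^2|\ln\delta|W.$$

Extending the integral to $\{a_\tau>0\}$ costs $C\delta^2W$. With $a_\tau$ as integration variable, the resulting integral is $\mathcal G(\mu,\Omega/(1-2\tau))$. ∎

From now on we scale wave functions as $\Psi=\sqrt g\,\psi$, and write $\rho=|\Psi|^2$ and $j={\rm Im}(\bar\Psi D\Psi)$. Define

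$$\mathcal F_\mu[\Psi]=\int\Big(\tfrac12|D\Psi|^2+\tfrac12(\rho-m_+)^2+m_-\rho\Big)=gE[\psi]-\mu\!\int\!\rho+\tfrac\pi3\mu^3 .$$

Its critical points solve

$$-\tfrac12D^2\Psi=(m-\rho)\Psi.\tag{10}$$

For such $\Psi$ and a bounded Lipschitz function $w$, integration by parts gives the Lassoued-Mironescu identity [18]

$$\mathcal F_\mu[w\Psi]-\mathcal F_\mu[\Psi]=\int\Big(\tfrac12\rho|\nabla w|^2+j\cdot{\rm Im}(\bar w\nabla w)+\tfrac12\rho^2(1-|w|^2)^2\Big).\tag{11}$$

**Lemma 3.** *A decaying solution of (10) satisfies $\rho\le m_++\mu^{1/3}$. If also $\mathcal F_\mu[\Psi]\le CW$, then $u=\Psi/\sqrt m$ satisfies*

$$|u|\le C\ \text{ on }B_1,\qquad\int_{B_1}e_0(u)\le\mathcal F_\mu[\Psi]+C\delta^2W.$$

*Proof.* Equation (10) gives $\frac14\Delta\rho\ge\rho(\rho-m)$. Let $\sigma=\mu^{1/3}$ and $\phi=\frac12(m+\sqrt{m^2+4\sigma^2})$. Then $\phi(\phi-m)=\sigma^2$ and $\Delta\phi\le\mu/(2\sigma)+1\le4\sigma^2$. So $\rho-\phi$ has no positive maximum, and $\rho\le\phi\le m_++\sigma$.

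By (8) this bounds $u$ on $B_1$. The energy bound follows from $\sqrt m\,Du=D\Psi-u\nabla\sqrt m$, the triangle inequality in $L^2$, and $\int_{B_1}|\nabla\sqrt m|^2\le C\mu\ln\mu\le C\delta^9W$. ∎

**Lemma 4.** *One has $|E-E_*|\le C\delta^2\Omega\Lambda$. A ground state $\Psi$ solves (10) with a chemical potential $\mu$ such that $|\mu-\mu_*|\le C\delta\mu_*$. For this $\mu$ and $u=\Psi/\sqrt m$,*

$$\int_{B_2}e_0(u)=\mathcal G(\mu,\Omega)+O(\delta^2W),\qquad\int_{B_1\setminus B_2}e_0(u)\le C\delta^2W.\tag{12}$$

*Proof.* We first show that, for every $\mu\in[\mu_*/2,2\mu_*]$ and with no mass constraint,

$$\min\mathcal F_\mu=\mathcal G(\mu,\Omega)+O(\delta^2W).\tag{13}$$

On each grid square inside $B_2$, let $u$ be the constrained minimizer of Lemma 1 with $a=\max_Qm$ and $c=a^2$. Let $u=v$ elsewhere. Lemma 1(i) and the error estimates of Lemma 2 give

$$\int_{m>0}e_0(u)\le\mathcal G+C\delta^2W\le CW.$$

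Use the trial state $\varphi u$ with $\varphi=\min(m_+,\sqrt{m_+})$. We have $\varphi^2\le m_+$ and $\int[|\nabla\varphi|^2+(m_+-\varphi^2)^2]\le C\mu\ln\mu$. The triangle inequality then gives the upper bound in (13). Lemmas 2 and 3, applied to a minimizer of $\mathcal F_\mu$, give the lower bound.

Next we impose the mass. Put $\kappa=\delta\sqrt{W/\mu_*}\le C\delta\mu_*$. Since $0\le bf'(b)\le f(b)\le\frac12$, the function $\Pi'$ has Lipschitz constant $C\mu_*$.

Let $\Psi_*$ minimize $\mathcal F_{\mu_*}$, and let $g_*$ be its mass. Use it as a trial state at $\mu_*\pm\kappa$. Then (5) and (13) give $|g_*-g|\le C\mu_*\kappa$. By (11), rescaling $\Psi_*$ to mass $g$ costs at most $C(\kappa/\mu_*)^2\mu_*^3=C\delta^2W$.

Thus every ground state has $\mathcal F_{\mu_*}[\Psi]\le\min\mathcal F_{\mu_*}+C\delta^2W$. With (5) and (13), this is the estimate for $E$.

It also follows that

$$-C\delta^2W\le\mathcal F_{\mu_*}[\sqrt{1+s}\,\Psi]-\mathcal F_{\mu_*}[\Psi]=s(\mu-\mu_*)g+\tfrac12s^2\!\int\!\rho^2 .$$

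Here $\int\rho^2\le C\mu_*^3$. Taking $s=\pm\kappa/\mu_*$ gives $|\mu-\mu_*|\le C\kappa$. Expanding $\Pi$ about $\mu_*$ now yields $\mathcal F_\mu[\Psi]\le\mathcal G(\mu,\Omega)+C\delta^2W$. Lemmas 2 and 3 give (12). ∎

### D. Proof of (a): the current in the bulk

Fix a ground state and its chemical potential $\mu$. By definition,

$$gM=-\int x^\perp\cdot j .$$

Let $\zeta(r)$ be smooth and nonincreasing, equal to 1 on $B_2$ and supported in $B_1$, with $|\zeta'|\le C/(\delta R)$.

The function $u=\Psi/\sqrt m$ solves

$$-\tfrac12D\cdot(mDu)+Uu=m^2(1-|u|^2)u,\qquad U=\frac12+\frac{r^2}{8m}.$$

Multiply by $2\zeta\,\overline{x\cdot Du}$, take the real part and integrate by parts. Use $[D_1,D_2]=-2i\Omega$ and $m\,{\rm Im}(\bar uDu)=j$. With $D_r=r^{-1}x\cdot D$, the result is

$$\begin{aligned}-2\Omega\int\zeta\,x^\perp\cdot j={}&\int\zeta\Big[\tfrac12r^2|Du|^2+m(r^2-m)(1-|u|^2)^2\Big]\\&+\int r\zeta'\big[m|D_ru|^2-e_0(u)\big]-\int|u|^2\,{\rm div}(\zeta Ux).\end{aligned}$$

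The first bracket is $\partial_\tau e_\tau(u)$. On $B_1\setminus B_2$ the first two integrands are bounded by $Ce_0(u)/\delta$, so by (12) they contribute $O(\delta W)$ there. The last integral is $O(R^2\delta^{-2})=O(\delta^8W)$. Hence

$$-2\Omega\int\zeta\,x^\perp\cdot j=S+O(\delta W),\qquad S=\int_{B_2}\partial_\tau e_\tau(u).$$

We find $S$ from difference quotients of the bulk energy, as Helffer and Kachmar did for the superconducting density [19]. For $\tau=\pm\delta/4$, Lemma 2 and (12) give

$$\tau S=\int_{B_2}[e_\tau(u)-e_0(u)]\ge\mathcal G\Big(\mu,\frac\Omega{1-2\tau}\Big)-\mathcal G(\mu,\Omega)-C\delta^2|\ln\delta|W.$$

Both terms on the right of (4) are $O(W)$. Each changes by a factor $1+O(\delta)$ when $\mu$ or $\Omega$ does, because $f(b)\le f(\lambda b)\le\lambda f(b)$ for $\lambda\ge1$. By (5) and Lemma 4, the difference of the two values of $\mathcal G$ is therefore $2\tau g\Omega M_*+O(\delta^2W)$.

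The two signs of $\tau$ bound $S$ from both sides, and we obtain

$$-\int\zeta\,x^\perp\cdot j=gM_*+O(g\Lambda\,\delta|\ln\delta|).\tag{14}$$

### E. Proof of (a): the current at the edge

It remains to show that

$$\Big|\int(1-\zeta)\,x^\perp\cdot j\Big|\le Cg\,\delta\ln\mu.\tag{15}$$

The energy bound (12) is too weak for this. We use exact minimality, in the manner of Bloch's argument against ground-state currents [20].

Let $r_0$ be the radius where $m=-\delta\mu$. Take a cutoff $\chi$ that vanishes on $\{m\ge0\}$ and equals 1 for $r\ge r_0$, with $|\nabla\chi|\le C/(\delta R)$. Testing (10) with $\chi^2\Psi$ and using Lemma 3 gives

$$\int_{r>r_0}\big(\tfrac12|D\Psi|^2+m_-\rho\big)\le\tfrac12\int|\nabla\chi|^2\rho\le C\mu^{1/3}/\delta .$$

For $r>r_0$ we have $r^2\le4m_-/\delta$. So, by (8),

$$\int_{r>r_0}r|j|\le C\mu^{1/3}\delta^{-3/2}\le Cg\delta.\tag{16}$$

Now take a radius $r_1<r_0$ outside $B_2$. Let $y=r_1e^{i\alpha}$ and $y'=r_0e^{i\alpha}$, so that $|y-y'|\le C\delta R$. In complex notation, insert a vortex pair through the factor

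$$w(x)=w_0(x-y)\,\overline{w_0(x-y')},\qquad w_0(x)=\frac x{\max(|x|,\xi)},\qquad\xi=\mu^{-2}.$$

Choose a constant $k\ge1$ so that $kw\Psi$ has mass $g$. Then $k^2-1\le C\mu^{-5}$, and hence $\int\rho^2(1-k^2|w|^2)^2\le C$. Neither $kw\Psi$ nor $k\bar w\Psi$ has lower energy than $\Psi$. Identity (11) therefore gives

$$\Big|\int j\cdot{\rm Im}(\bar w\nabla w)\Big|\le\tfrac12\int\rho|\nabla w|^2+C.\tag{17}$$

We first bound the right side. Lemma 3 gives $\rho\le C(\delta\mu+R|x-y|)$. Let $d=C_1\delta R\ge2|y-y'|+2\xi$. On $|x-y|<d$ we have $\int|\nabla w|^2\le C\ln\mu$. Outside this disc, $|\nabla w|\le Cd/|x-y|^2$. So the right side of (17) is at most

$$C(\delta\mu\ln\mu+Rd+1)\le C\delta\mu\ln\mu .$$

On the left, ${\rm Im}(\bar w\nabla w)=|w|^2(\nabla\theta_y-\nabla\theta_{y'})$, where $\theta_y$ is the polar angle about $y$. Apply interior elliptic estimates to (10) on discs of radius $\mu^{-1/2}$, in the gauge centred on each disc. Since $\Omega$, $|m|$ and $\rho$ are $O(\mu)$, they give $|j|\le C\mu^{3/2}$ for $r\le2r_0$. Replacing $|w|^2$ by 1 thus changes the integral by at most $C\xi\mu^{3/2}\le C$.

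By Newton's theorem, the average of $\nabla\theta_y$ over $\alpha$ is $\mathbf 1_{r>r_1}x^\perp/r^2$. Averaging (17) over $\alpha$ therefore yields

$$|Y(r_1)|\le C\delta\mu\ln\mu,\qquad Y(r_1)=\int_{r_1<r<r_0}\frac{x^\perp\cdot j}{r^2}.$$

Finally,

$$\int_{r<r_0}(1-\zeta)\,x^\perp\cdot j=\int_0^{r_0}Y(r_1)\,d\big[(1-\zeta(r_1))r_1^2\big].$$

The measure on the right is positive, is carried by radii outside $B_2$, and has mass $r_0^2\le C\mu$. Together with (16), this proves (15).

Adding (14) and (15), and using $\ln\mu\le C\Lambda|\ln\delta|$, we obtain $|M-M_*|\le C\Lambda\delta|\ln\delta|$. With Lemma 4 this proves part (a). ∎

## IV. Summary

We have determined the first correction to the rigid-body angular momentum for all Gross-Pitaevskii ground states well above the first critical frequency, in a synthetic field or a rotating trap. The deficit per atom is the function (3). It behaves as $\frac12\ln(\sqrt g/\Omega)$ for small vortex cores and tends to 1 in the lowest Landau level. No lattice structure is assumed.

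The theorem concerns angular momentum and does not locate or count individual zeros. The constants in part (a) have not been computed, so it gives no numerical error bar at the couplings simulated in Ref. [4]. We do not claim that the exponent $1/10$ is optimal.
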